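\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\per}{\mathrm{per}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\tb}{\rhd}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Non-Crossing Monotonicity of Proportional Committee Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the single transferable vote, a winner can lose by being ranked higher. We study how much of this paradox can be removed while keeping Droop {\em proportionality for solid coalitions (PSC)}, for ballots that may contain ties. For all numbers of voters, candidates and seats, we give a resolute polynomial-time rule that satisfies generalized PSC and {\em non-crossing monotonicity}. More strongly, raising a winner leaves the whole committee unchanged unless it unseats one of the winners that it passes. We also give a set-valued rule that satisfies generalized PSC and under which a winning committee keeps winning whenever its members are raised. This answers the set-valued part of a question of Peters (2024) on ballots with ties, although his own rule turns out not to be monotone there. Finally, we give a resolute and fully monotone proportional rule for every election whose quota is two. Woodall's problem of full monotonicity for arbitrary quotas remains open.
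\end{abstract}

\section{Introduction}

In 1997, Woodall asked {\em ``whether there exist rules that retain the important political features of STV and are also more monotonic''}~\cite{Woodall}. The central political feature of the single transferable vote (STV) is {\em proportionality for solid coalitions (PSC)}~\cite{Dummett}. If more than $\ell/(k+1)$ of the voters rank the same set of candidates at the top, then $\ell$ of the $k$ seats go to that set, or the whole set is elected. Its best-known defect is that additional support can turn a winner into a loser, and this has been observed in Scottish local elections~\cite{McCune}.

Elkind et al.~\cite{Elkind} formalized two ways of excluding this defect in committee elections. {\em Candidate monotonicity} requires that a winner who is raised on a ballot still wins. {\em Non-crossing monotonicity} requires that if a winner is raised past a loser, then the entire committee still wins. The first axiom protects one candidate against all raises. The second protects all members against the raises that add to the committee's support without moving support from one member to another. STV fails both, even for one seat.

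\begin{ex}[\bf STV is not monotone]\label{ex:stv}
In this standard example there are one seat and $17$ voters:
$$6\times[a\succ b\succ c],\quad 5\times[c\succ a\succ b],\quad 4\times[b\succ c\succ a],\quad 2\times[b\succ a\succ c].$$
STV eliminates $c$ and elects $a$. If the last two voters raise $a$ past the loser $b$, then $b$ is eliminated and $c$ beats $a$ by $9$ to $8$.
\end{ex}

Whether a resolute rule can satisfy PSC and candidate monotonicity is open~\cite{AzizLee,Peters}. We are not aware of a resolute rule that was known to satisfy PSC and non-crossing monotonicity either. Less is known when ballots contain ties. Peters~\cite{Peters} obtained a set-valued rule and a lottery that satisfy PSC and candidate monotonicity for strict rankings, and asked whether these results extend to ties and the {\em generalized PSC} of Aziz and Lee~\cite{AzizLee}. This paper addresses the following question.

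\begin{center}{\bf How monotone can a proportional committee rule be?}\end{center}

Our starting point is that STV uses the tallies of the other candidates to decide who is eliminated, so a swap between two candidates can directly change the fate of a third. We replace this comparison by a system of linear inequalities for each candidate, which depends only on who is ranked above that candidate.

\subsection{Our Contributions}

Let $n$, $m$ and $k$ be the numbers of voters, candidates and seats. All our rules accept ballots with ties.

\head{First, non-crossing monotonicity (Theorem~\ref{thm:pe}).} For all $n$, $m$ and $k$, there is a resolute, anonymous, polynomial-time rule that satisfies generalized Droop PSC and non-crossing monotonicity. Under this rule, a raised winner may also pass other winners, and the committee changes only if one of those winners loses its seat.

\head{Second, set-valued rules with ties (Theorem~\ref{thm:set}).} For all $n$, $m$ and $k$, there is an anonymous and neutral set-valued rule that satisfies generalized Droop PSC and is {\em persistent}: a winning committee keeps winning under every raise of any of its members. Persistence implies both monotonicity axioms, so this answers Peters's question for set-valued rules. A new rule is needed, because the rule that outputs all proportional committees is not candidate monotone when there are ties (Proposition~\ref{prop:all}).

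\head{Third, full monotonicity for quota two (Theorem~\ref{thm:two}).} For all $m$ and $k$ and all $n\le 2k+1$, there is a resolute candidate monotone rule that satisfies generalized PSC with quota two. This is the usual integer Droop quota whenever $k+1\le n\le 2k+1$.

\begin{table}[htp]
\centering
\caption{\small Proportional rules with monotonicity guarantees.}
\smallskip
\begin{tabular}{|l|c|c|c|l|}
\hline
 & \bf Output & \bf Ties & \bf Voters & \bf Guarantee\\ \hline
Peters~\cite{Peters} & set of committees & no & any $n$ & candidate monotone\\
Peters~\cite{Peters} & lottery & no & any $n$ & candidate monotone in probability\\ \hline
Theorem~\ref{thm:pe} & one committee & yes & any $n$ & non-crossing monotone\\
Theorem~\ref{thm:set} & set of committees & yes & any $n$ & persistent\\
Theorem~\ref{thm:two} & one committee & yes & $n\le 2k+1$ & candidate monotone\\ \hline
\end{tabular}
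\end{table}

\head{What is not settled.} We do not resolve Woodall's problem for arbitrary quotas. Example~\ref{ex:limit} shows that both of our resolute constructions can fail candidate monotonicity when the quota is three. We also do not resolve the lottery part of Peters's question.

\subsection{Related Work and Discussions}

\noindent{\bf Proportionality and monotonicity.} Aziz and Lee~\cite{AzizLee} introduced generalized PSC and the Expanding Approvals Rule, which satisfies weakened forms of candidate monotonicity. One of them keeps the {\em raised candidate} elected when it passes no other winner. Theorem~\ref{thm:pe} keeps the {\em whole committee}, as the axiom of Elkind et al.\ requires, and also covers raises past winners who keep their seats. Delemazure and Peters~\cite{DP} gave a version of STV that satisfies generalized PSC. Phragm\'en's ordered rule is candidate monotone~\cite{Janson} but fails PSC~\cite{Peters}. Among committee scoring rules, only the weakly separable ones are non-crossing monotone~\cite{FSST}. Aziz et al.~\cite{ALPPR} reconciled PSC with monotonicity in the committee size, which is a different axiom. Dong and Peters~\cite{DongPeters} studied which approval-based proportionality axioms are preserved when winners gain approvals. Proposition~\ref{prop:all} is in the same spirit, but shows that the raised candidate can disappear from every proportional committee.

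\head{Techniques.} Our elimination test is Moulin's proportional veto~\cite{Moulin} applied to reversed preferences. Its flow formulation and the consumption argument behind Claim~\ref{claim:eat} are known from work on the veto core~\cite{IK}, and they use the eating process of Bogomolnaia and Moulin~\cite{BM}. Schulze~\cite{Schulze} uses similar assignments of voters to compare committees, and Aziz, Guo and Lederer~\cite{AGL} relate a dual of the multiwinner veto core to PSC. Claim~\ref{claim:adj} adapts the alternating-path argument for greedy matching~\cite{KVV}. Our additions are to run the test once per candidate in a fixed order and to break ties on the ballots in that same order.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the voters and $A=\{1,\dots,m\}$ the candidates, and let $1\le k\le m$. A {\em profile} $P$ gives each voter $i$ a weak order $\succsim_i$ on $A$, with strict part $\succ_i$. A {\em committee} is a set of $k$ candidates. A {\em set-valued rule} maps each profile to a non-empty set of committees, and a {\em resolute rule} maps it to one committee. Throughout,
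$$\theta=\frac{n}{k+1}.$$

\noindent{\bf Solid coalitions.} A group $M\subseteq N$ {\em supports} a non-empty set $S\subseteq A$ if $s\succsim_i c$ for all $i\in M$, $s\in S$ and $c\notin S$. Its {\em periphery} is
$$\per(M,S)=\{c\in A: c\succsim_i s\text{ for some }i\in M\text{ and }s\in S\}.$$
The periphery contains $S$. For strict rankings it equals $S$.

\begin{dfn}[\bf Generalized PSC~\cite{AzizLee}]\label{dfn:psc}
A committee $W$ satisfies {\em generalized Droop PSC} if, for every integer $\ell\ge1$ and every group $M$ with $|M|>\ell\theta$ that supports a set $S$,
$$|W\cap\per(M,S)|\ge\min\{\ell,|S|\}.$$
It satisfies {\em generalized PSC with quota $q$} if the same holds for all such groups with $|M|\ge\ell q$.
\end{dfn}

The Droop version implies the version with any quota $q>\theta$. This includes the Hare quota $n/k$ and the integer Droop quota $\lfloor\theta\rfloor+1$. A rule satisfies one of these properties if all its winning committees do.

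\head{Monotonicity.} A profile $P'$ is a {\em raise of $y$} from $P$ if every voter orders $A\setminus\{y\}$ in the same way in both profiles, and for all $i$ and $c$,
$$y\succsim_i c\ \Rightarrow\ y\succsim'_i c\qquad\text{and}\qquad y\succ_i c\ \Rightarrow\ y\succ'_i c .$$
The raise {\em passes} $c\neq y$ if some voter's comparison of $y$ and $c$ changes. Any number of ballots may change at once.

\begin{dfn}[\bf Monotonicity axioms]
Consider all profiles $P$, all committees $W$ that win at $P$, all $y\in W$, and all raises $P'$ of $y$ from $P$. A rule is
\begin{itemize}
\item {\em candidate monotone}~\cite{Elkind} if $y$ always belongs to some committee that wins at $P'$;
\item {\em non-crossing monotone}~\cite{Elkind} if $W$ wins at $P'$ whenever the raise passes no member of $W$;
\item {\em persistent} if $W$ always wins at $P'$.
\end{itemize}
\end{dfn}

\noindent{\bf Tie-breaking.} Let $\tb_i$ be the strict ranking obtained from $\succsim_i$ by breaking ties in favor of smaller indices. That is, $c\tb_i d$ if $c\succ_i d$, or if $i$ is indifferent between them and $c<d$. A raise of $y$ induces a raise of $y$ in these strict rankings, and the induced raise passes only candidates that the original one passes.

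\section{The Monotonicity of Proportional Rules}

\noindent{\bf Resolute rules for arbitrary electorates.} We first define which candidates cannot be eliminated.

\begin{dfn}[\bf Protected candidates]\label{dfn:prot}
For $z\in X\subseteq A$ and $M\subseteq N$, let
$$U(M,z,X)=\{c\in X: c\tb_i z\text{ for some }i\in M\}.$$
Candidate $z$ is {\em protected in $X$} if some group $M$ satisfies
$$|M|>\theta\,\bigl(|U(M,z,X)|+1\bigr).$$
\end{dfn}

Such a group is large enough to elect $z$ together with every remaining candidate that any of its members ranks above $z$.

\begin{dfn}[\bf Protected elimination, $\PE$]
Start with $X=A$. For $z=1,\dots,m$ in turn, delete $z$ from $X$ if $|X|>k$ and $z$ is not protected in $X$. Output the final set $X$.
\end{dfn}

\begin{thm}[\bf Non-crossing monotonicity]\label{thm:pe}
For all $n$, $m$ and $k$, $\PE$ is a resolute anonymous rule that satisfies generalized Droop PSC and can be computed with at most $m$ maximum flows. Moreover, let $P'$ be a raise of $y\in\PE(P)$ from $P$.
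\begin{enumerate}
\item[(i)] If $\PE(P')\ne\PE(P)$, then the raise passes some $x\in\PE(P)\setminus\PE(P')$.
\item[(ii)] If $y\notin\PE(P')$, then such an $x$ exists with $x<y$.
\end{enumerate}
In particular, $\PE$ is non-crossing monotone.
\end{thm}

\noindent{\bf Intuitive explanations.} A raise of $y$ makes $y$ easier to protect and makes the passed candidates harder to protect. It does not affect the test of anyone else. A passed loser is therefore deleted exactly as before, which rules out the paradox of Example~\ref{ex:stv}. The tie-breaking is chosen so that a candidate who is tied with $z$ can count against $z$ only if it has already been examined and kept.

\head{Tightness.} The exception for passed winners in (i) cannot be removed, because no resolute rule satisfying Droop PSC is persistent. Take $n=k=2$, so that each voter's first choice must win. The profiles
$$(a\succ b\succ c,\ \ c\succ a\succ b)\qquad\text{and}\qquad(b\succ a\succ c,\ \ a\succ c\succ b)$$
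elect $\{a,c\}$ and $\{a,b\}$, respectively. Raising $a$ turns each of them into $(a\succ b\succ c,\ a\succ c\succ b)$, where both committees would have to win.

\head{Set-valued rules.} If several committees may win, then persistence is attainable.

\begin{thm}[\bf Persistence]\label{thm:set}
For all $n$, $m$ and $k$, there is an anonymous and neutral set-valued rule that satisfies generalized Droop PSC and is persistent. One can find a winning committee, and test whether a given committee wins, in polynomial time.
\end{thm}

For strict rankings, Peters~\cite{Peters} proved that the rule selecting all PSC committees is candidate monotone. This does not carry over to ties.

\begin{prop}\label{prop:all}
The rule that selects all committees satisfying generalized Droop PSC is not candidate monotone, already for $n=8$, $m=4$ and $k=2$.
\end{prop}

\noindent{\bf Resolute rules for quota two.} The next rule is a version of STV with a fixed elimination order.

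\begin{dfn}[\bf The two-place rule, $\TP$]\label{dfn:tp}
Let $n\le 2k+1$. Each candidate has two places and is initially {\em open}. To {\em place} voter $i$ means to put $i$ at the $\tb_i$-best open candidate, or to discard $i$ if no candidate is open. A candidate that receives a second voter becomes {\em full}. It is then no longer open and keeps both voters forever.
\begin{itemize}
\item In step $t=1,\dots,n$, place voter $t$.
\item In step $n+j$, for $j=1,\dots,m$, do nothing if $j$ is full. Otherwise {\em close} $j$, and if it held a voter, remove that voter and place it again.
\end{itemize}
Let $V$ be the final set of full candidates, so that $|V|\le\lfloor n/2\rfloor\le k$. Output $V$ together with the $k-|V|$ candidates of largest index outside $V$.
\end{dfn}

\begin{thm}[\bf Full monotonicity for quota two]\label{thm:two}
For all $m$ and $k$ and all $n\le2k+1$, $\TP$ is candidate monotone and satisfies generalized PSC with quota two.
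\end{thm}

For $n=2k$ this is exactly generalized Hare PSC. For $n=2k+1$ it is exactly generalized Droop PSC. Unlike $\PE$, the rule $\TP$ is not anonymous.

\begin{ex}[\bf The limits of both rules]\label{ex:limit}
Let $k=2$ and $n=8$, so that $\theta=8/3$. Consider the profile
$$\begin{array}{lll}
v_1:1\succ2\succ4\succ3,& v_2:1\succ4\succ3\succ2,& v_3:1\succ3\succ4\succ2,\\
v_4,v_5:2\succ3\succ4\succ1,& v_6:3\succ4\succ2\succ1,& v_7,v_8:4\succ3\succ2\succ1.
\end{array}$$
Under $\PE$, candidate $1$ is protected by $\{v_1,v_2,v_3\}$ and candidate $2$ is deleted. Then $3$ is protected by $\{v_4,v_5,v_6\}$, and the outcome is $\{1,3\}$. By Theorem~\ref{thm:pe}, it is unchanged however $3$ is raised past $2$ and $4$.

Now let $v_3$ raise $3$ past the winner $1$. Then $1$ is deleted, $2$ is protected by $\{v_1,v_4,v_5\}$, and $3$ is deleted. The outcome is $\{2,4\}$, so the exception in Theorem~\ref{thm:pe}(ii) does occur. The analogue of $\TP$ with three places per candidate has the same two outcomes.
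\end{ex}

\noindent{\bf Proof sketches.} Among any $k+1$ candidates one is unprotected, so $\PE$ ends with exactly $k$ candidates. The order of its deletions certifies proportionality in the sense of Section~\ref{sec:cert}. Parts (i) and (ii) follow by looking at the first candidate on which two runs disagree. The rule in Theorem~\ref{thm:set} selects every committee that has a certificate. For Theorem~\ref{thm:two}, a raise that changes the run gives $y$ one extra voter. The remaining difference between the two runs never grows beyond one voter, so it can at most cancel this gain. The full proofs are in Appendices~\ref{app:pe}--\ref{app:two}.

\section{Beyond Resolute Rules: The Certificate Lemma}\label{sec:cert}

Generalized PSC can hold for fragile reasons. For instance, one winner may lie in the peripheries of several coalitions at once, as in the proof of Proposition~\ref{prop:all}. The following condition is stronger and survives raises. It does not refer to the indices of the candidates.

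\begin{dfn}[\bf Certificates]\label{dfn:cert}
Let $W$ be a committee and let $z_1,\dots,z_{m-k}$ be an ordering of $A\setminus W$. For $M\subseteq N$, let $B_t(M)$ consist of
\begin{itemize}
\item the members $c\in W$ with $c\succsim_i z_t$ for some $i\in M$, and
\item the losers $z_s$ with $s>t$ and $z_s\succ_i z_t$ for some $i\in M$.
\end{itemize}
The ordering is a {\em certificate} for $W$ if
\begin{equation}\label{eq:cert}
|M|\le\theta\,\bigl(|B_t(M)|+1\bigr)\qquad\text{for all }t\text{ and all }M\subseteq N.
\end{equation}
\end{dfn}

\begin{lem}[\bf Certificate lemma]\label{lem:cert}
Let $W$ be a committee.
\begin{enumerate}
\item[(a)] If $W$ has a certificate, then it satisfies generalized Droop PSC.
\item[(b)] A certificate for $W$ remains one after any raise of a member of $W$.
\item[(c)] Whether $W$ has a certificate can be decided in polynomial time.
\end{enumerate}
\end{lem}

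The two kinds of comparison in $B_t(M)$ are deliberate. A later loser counts only when it is strictly preferred to $z_t$. This forces it into every set that contains $z_t$ and is supported by $M$. A winner may count when it is merely tied with $z_t$, because it then lies in the periphery. The lemma is proved in Appendix~\ref{app:cert}.

\section{Future work}

The main open problem is still Woodall's: does a resolute rule satisfy PSC and candidate monotonicity for every quota? Theorem~\ref{thm:pe} reduces the failures of one rule to a single type, in which the raised candidate unseats another winner. Theorem~\ref{thm:two} shows that, for the integer Droop quota, a counterexample with $n>k$ needs at least $2k+2$ voters. It is also open whether a candidate monotone lottery can satisfy generalized PSC in every outcome. Finally, can non-crossing monotonicity and PSC be achieved by a neutral rule that rarely produces ties?

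\appendix

\section{Materials for Section~\ref{sec:cert}: The Certificate Lemma}\label{app:cert}

Definitions~\ref{dfn:prot} and~\ref{dfn:cert} involve exponentially many inequalities. We first note that they can be checked together.

\begin{claim}\label{claim:flow}
Given sets $U_1,\dots,U_n\subseteq A$, one maximum flow decides whether
$$|M|\le\theta\Bigl(\Bigl|\bigcup\nolimits_{i\in M}U_i\Bigr|+1\Bigr)\qquad\text{for all }M\subseteq N.$$
\end{claim}
\begin{proof}
Join a source to each voter with capacity $1$. Join voter $i$ to each $c\in U_i$ with infinite capacity, and join each candidate to a sink with capacity $\theta$. The cheapest cut whose source side contains exactly the voters in $M$ has capacity $n-|M|+\theta|\bigcup_{i\in M}U_i|$. Hence all the inequalities hold if and only if the maximum flow is at least $n-\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
{\bf (a)} Let $M$ support $S$, with $|M|>\ell\theta$. If $S\subseteq W$, then $|W\cap\per(M,S)|\ge|S|$. Otherwise let $z_t$ be the last member of $S$ in the certificate. By~\eqref{eq:cert}, $|B_t(M)|+1>\ell$, so $|B_t(M)|\ge\ell$.

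Suppose that $B_t(M)$ contains a loser $z_s$. Then $s>t$ and $z_s\succ_i z_t$ for some $i\in M$. Since $M$ supports $S$ and $z_t\in S$, this implies $z_s\in S$, contradicting the choice of $t$. So $B_t(M)\subseteq W$. Every $c\in B_t(M)$ satisfies $c\succsim_i z_t$ for some $i\in M$, and hence lies in $\per(M,S)$. Therefore $|W\cap\per(M,S)|\ge\ell$.

{\bf (b)} A raise of $y\in W$ preserves all comparisons that do not involve $y$. It also preserves every relation $y\succsim_i z_t$. So no set $B_t(M)$ loses an element.

{\bf (c)} We build the ordering from the back. Let $Z$ be the set of losers placed so far. Put any further loser in front of them if it satisfies~\eqref{eq:cert} with $Z$ as the set of later losers. This is one test by Claim~\ref{claim:flow}. If all losers are eventually placed, we have a certificate.

Conversely, suppose that $z_1,\dots,z_{m-k}$ is a certificate and that $Z\ne A\setminus W$. Let $t$ be the largest index with $z_t\notin Z$. Then $Z\supseteq\{z_s:s>t\}$. Enlarging the set of later losers can only enlarge the sets $B_t(M)$, so $z_t$ passes the test. Thus the procedure does not get stuck.
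\end{proof}

\section{Proof of Theorem~\ref{thm:pe}}\label{app:pe}

\begin{claim}\label{claim:eat}
Every set $Y$ of $k+1$ candidates has a member that is not protected in $Y$.
\end{claim}
\begin{proof}
Give each candidate in $Y$ a stock of $\theta$, so that the total stock is $n$. During the time interval $[0,1]$, each voter $i$ consumes at unit speed the $\tb_i$-best candidate in $Y$ that has stock left. The total stock runs out exactly at time $1$. So some $z\in Y$ has stock left at all earlier times.

A voter therefore consumes only $z$ and candidates that it ranks above $z$. A group $M$ consumes $|M|$ in total, all of it from $U(M,z,Y)\cup\{z\}$. Hence $|M|\le\theta(|U(M,z,Y)|+1)$.
\end{proof}

Let $X_z$ denote the current set when $z$ is examined, and let $W$ be the output. The proof has three steps.

\head{Step 1: $|W|=k$.} The rule never deletes from a set of size $k$, so $|W|\ge k$. Suppose that $|W|>k$. Then each $z\in W$ was protected in $X_z$. Choose $Y\subseteq W$ with $|Y|=k+1$. For $z\in Y$ we have $Y\subseteq X_z$, and so $U(M,z,Y)\subseteq U(M,z,X_z)$ for every $M$. Hence every $z\in Y$ is protected in $Y$, contradicting Claim~\ref{claim:eat}.

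Anonymity is immediate from the definition. The bound on the computation follows from Claim~\ref{claim:flow}.

\head{Step 2: $W$ has a certificate.} List the deleted candidates as $z_1<\dots<z_{m-k}$. We show that
$$U(M,z_t,X_{z_t})\subseteq B_t(M)\qquad\text{for all }t\text{ and }M.$$
Let $c\in X_{z_t}$ satisfy $c\tb_i z_t$ for some $i\in M$. If $c\in W$, then $c\succsim_i z_t$, so $c\in B_t(M)$. Otherwise $c$ is deleted later, so $c=z_s$ with $s>t$, and $c>z_t$. A tie between $c$ and $z_t$ would have been broken in favor of $z_t$. Hence $c\succ_i z_t$, and again $c\in B_t(M)$.

Since $z_t$ was not protected in $X_{z_t}$, inequality~\eqref{eq:cert} follows. By Lemma~\ref{lem:cert}(a), $W$ satisfies generalized Droop PSC.

\head{Step 3: parts (i) and (ii).} Suppose that $\PE(P')\ne\PE(P)$. Let $x$ be the smallest candidate that is kept in one run and deleted in the other. Both runs reach $x$ with the same set $X$. We have $|X|>k$, since one of the runs deletes $x$. So $x$ is protected in $X$ in exactly one of the two profiles. There are three cases.
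\begin{itemize}
\item {\bf $x\ne y$ and $x$ is not passed.} The sets $U(M,x,X)$ are the same in both profiles. This case is impossible.
\item {\bf $x=y$.} Since $y\in\PE(P)$, it is protected in $X$ at $P$. The sets $U(M,y,X)$ can only shrink from $P$ to $P'$, so $y$ is also protected at $P'$. This case is impossible.
\item {\bf $x$ is passed.} The sets $U(M,x,X)$ can only grow from $P$ to $P'$. So $x$ is protected at $P$ and not at $P'$, which means that $x\in\PE(P)\setminus\PE(P')$.
\end{itemize}
This proves (i). If $y\notin\PE(P')$, then the runs disagree on $y$. The minimality of $x$ gives $x\le y$, and $x\neq y$ by the second case. This proves (ii). \hfill$\Box$

\section{Proofs of Theorem~\ref{thm:set} and Proposition~\ref{prop:all}}\label{app:set}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Select all committees that have a certificate. By Step 2 of Appendix~\ref{app:pe}, $\PE(P)$ is one of them. So the set is non-empty, and a member can be found in polynomial time. Definition~\ref{dfn:cert} is invariant under renaming voters and candidates, so the rule is anonymous and neutral. The remaining assertions are parts (a), (b) and (c) of Lemma~\ref{lem:cert}.
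\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let the candidates be $a,b,o,y$, and let $P$ be the following profile, in which braces denote ties.
$$\begin{array}{lll}
v_1: a\succ y\succ b\succ o, & v_2: a\succ b\succ o\succ y, & v_3:\{a,o\}\succ y\succ b,\\
v_4,v_5: b\succ y\succ a\succ o, & v_6:\{b,o\}\succ y\succ a, & v_7,v_8: y\succ a\succ b\succ o.
\end{array}$$
Here $\theta=8/3$. A group needs three voters to claim one seat and six voters to claim two. A periphery always contains the top class of every voter in the group.

\head{The committee $\{o,y\}$ is proportional at $P$.} First suppose that a periphery $\per(M,S)$ contains neither $o$ nor $y$. Then $S\subseteq\{a,b\}$ and $M\subseteq\{v_1,v_2,v_4,v_5\}$. Among these voters, $\{a\}$ is supported only by $v_1$ and $v_2$, $\{b\}$ only by $v_4$ and $v_5$, and $\{a,b\}$ only by $v_2$. So $|M|\le 2$, and every claim to one seat is met.

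Next suppose that $|M|\ge6$ and $M$ supports $S$.
\begin{itemize}
\item If $o\notin\per(M,S)$, then $M=\{v_1,v_2,v_4,v_5,v_7,v_8\}$. The set $S$ contains their first choices $a$, $b$ and $y$, but not $o$. This is impossible because $v_2$ prefers $o$ to $y$.
\item If $y\notin\per(M,S)$, then $M=\{v_1,\dots,v_6\}$. The set $S$ contains $a$ and $b$, but not $y$. This is impossible because $v_1$ prefers $y$ to $b$.
\end{itemize}
So every claim to two seats is met as well.

\head{After a raise, no proportional committee contains $y$.} Let $v_2$ raise $y$ past $o$. Now the six voters $v_1,v_2,v_4,v_5,v_7,v_8$ support $\{a,b,y\}$, and their periphery is this set. This excludes $\{o,y\}$. The group $\{v_1,v_2,v_3\}$ supports $\{a\}$ with periphery $\{a,o\}$, which excludes $\{b,y\}$. The group $\{v_4,v_5,v_6\}$ supports $\{b\}$ with periphery $\{b,o\}$, which excludes $\{a,y\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

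\subsection{Proportionality}

Let $M$ support $S$, with $|M|\ge2\ell$. If $S\subseteq V$, we are done. Otherwise let $z$ be the largest candidate in $S\setminus V$, and consider the start of step $n+z$. Candidate $z$ has been open all along. So every $i\in M$ is at $z$ or at a candidate $c\tb_i z$, and at most one voter is at $z$.

Consider such a candidate $c\tb_i z$. It lies in $\per(M,S)$, and we claim that it lies in $V$.
\begin{itemize}
\item If $c<z$, then step $n+c$ is over and $c$ still holds a voter. So $c$ is full.
\item If $c>z$, then $c\succ_i z$ by the tie-breaking. So $c\in S$, and $c\in V$ by the choice of $z$.
\end{itemize}
Thus at least $2\ell-1$ voters are at candidates in $V\cap\per(M,S)$. Each candidate holds at most two voters, so there are at least $\ell$ such candidates.

\subsection{Two Runs Differ by at Most One Voter}

A {\em configuration} $K$ assigns to each candidate one of three kinds of value:
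\begin{itemize}
\item $\emptyset$, if the candidate is open and empty;
\item a voter $w$, if the candidate is open and holds $w$;
\item $\bot$, if the candidate is full or closed.
\end{itemize}
Given the ballots, the configuration determines the effect of the next step. Two configurations are {\em adjacent} if they are equal, or if they differ at exactly one candidate $d$ and their values there are $\{w,\emptyset\}$ or $\{\bot,w\}$ for some voter $w$.

\begin{claim}\label{claim:adj}
Suppose that the same step of $\TP$ is applied to two adjacent configurations, and that any voter placed in both uses the same ranking in both. Then the resulting configurations are adjacent.
\end{claim}
\begin{proof}
We use one observation throughout. If two configurations are equal and a voter $u$ is placed in only one of them, then they become adjacent. Indeed, either $u$ is discarded, or one value changes from $\emptyset$ to $u$, or one value changes from a voter to $\bot$.

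Equal configurations stay equal under a common step. So let $K$ and $K'$ differ at $d$.

\head{Placing a voter $u$ in both.} Suppose first that $(K(d),K'(d))=(w,\emptyset)$. The open candidates are the same, so $u$ goes to the same candidate in both. If this is not $d$, the difference is unchanged. If it is $d$, the values at $d$ become $(\bot,u)$.

Suppose next that $(K(d),K'(d))=(\bot,w)$. If $u$ does not go to $d$ in $K'$, then it goes to the same candidate in both, and the difference is unchanged. If it goes to $d$ in $K'$, then $K'(d)$ becomes $\bot$, so the new $K'$ equals the old $K$. It remains to place $u$ in $K$ alone, and the observation applies.

\head{Step $n+j$.} If $j\ne d$, then $j$ has the same value in both. It is set to $\bot$ in both, which preserves adjacency, and the voter that it releases, if any, is placed in both. This was treated above.

If $j=d$, then setting both values to $\bot$ makes the configurations equal. Exactly one of them has a voter to place, namely $w$. The observation applies again.
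\end{proof}

\subsection{Candidate Monotonicity}

The rule depends only on the strict rankings $\tb_i$. A raise of $y$ changes them by a sequence of adjacent swaps that move $y$ up. So it suffices to consider strict profiles $P$ and $P'$ that differ by one such swap, in the ranking of a voter $v$. Assume that $y\in\TP(P)$. Write $V$ and $V'$ for the final sets of full candidates at $P$ and $P'$.

If the two runs are identical, we are done. Otherwise they first differ when $v$ is placed. At $P'$ it goes to $y$, and at $P$ it goes to another candidate. Since $y$ is open at that time, this happens before step $n+y$.

If $y\in V'$, we are done, so assume that $y\notin V'$. Then in the run at $P'$, candidate $y$ was empty when $v$ arrived, and it holds $v$ alone until the start of step $n+y$.

During this period, let $K$ be the configuration of the run at $P$. Let $K'$ be the configuration of the run at $P'$, with the value $v$ at $y$ replaced by $\emptyset$. This replacement leaves $y$ open, and no other voter is placed at $y$. So $K'$ evolves according to the steps of $\TP$, and it never involves $v$.

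Just after the first difference, $K'$ is the common earlier configuration, and $K$ is that configuration with $v$ placed. These are adjacent. All voters other than $v$ have the same rankings in both profiles. By Claim~\ref{claim:adj}, $K$ and $K'$ are still adjacent at the start of step $n+y$.

At that time $K'(y)=\emptyset$, so adjacency gives $K(y)\ne\bot$. Hence $y\notin V$. A candidate $y\notin V$ is elected if and only if at most $k-|V|$ candidates outside $V$ have index at least $y$. Equivalently,
\begin{equation}\label{eq:fill}
|V\cap\{1,\dots,y-1\}|+(m-y+1)\le k .
\end{equation}
So~\eqref{eq:fill} holds for $V$. It remains to prove it for $V'$.

Let $L$ and $L'$ be the numbers of voters at candidates $y,\dots,m$ in the two runs, at the start of step $n+y$. None of these candidates has been closed, so the values $\emptyset$, $w$ and $\bot$ stand for $0$, $1$ and $2$ voters. By adjacency, the numbers represented by $K$ and $K'$ differ by at most one. Since $K'$ omits $v$, we get $L'-1\ge L-1$, that is, $L'\ge L$.

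No voter has been discarded in either run, because $y$ has been open in both. Every candidate smaller than $y$ is full or closed, and so holds two voters or none. Therefore
$$2\,|V'\cap\{1,\dots,y-1\}|=n-L'\le n-L=2\,|V\cap\{1,\dots,y-1\}| .$$
Thus~\eqref{eq:fill} holds for $V'$, and $y\in\TP(P')$. \hfill$\Box$

\end{document}
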